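# Matroid cups with discrepancy 3/2 + ε in polynomial time and 1 + ε in quasi-polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arndt, Moseley and Pruhs gave a polynomial-time algorithm for matroid cups with discrepancy 33. The best bound achievable by any schedule is 1. For every fixed ε > 0, we obtain discrepancy 3/2 + ε in polynomial time and discrepancy 1 + ε in quasi-polynomial time. Both algorithms are deterministic, use polynomial space, and apply to every matroid given by an independence oracle.

## 1. Introduction

An instance of *matroid cups* consists of a matroid $M$ on an $n$-element set $U$, given by an independence oracle, and a rational vector $x$ in its independence polytope. Let $\langle x\rangle$ be the encoding length of $x$. A *schedule* is an infinite sequence $S_1,S_2,\dots$ of independent sets. Its *discrepancy* is
$$\sup_{t}\ \Big\|\sum_{s\le t}\mathbf 1_{S_s}-tx\Big\|_\infty .$$
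The *delay* of an algorithm is the maximum time it spends before its first output or between consecutive outputs. As in [AMP], "polynomial time" means delay polynomial in $n$ and $\langle x\rangle$.

### Previous results

- Discrepancy below 1 is achievable in polynomial time for rank-one matroids [Tij] and for uniform matroids [BCPV].
- Mendoza-Cadena, Merino, Nielsen and Schewior [MMNS] proved that every instance has a schedule of discrepancy below 1. No smaller constant is possible, even in rank one. Their construction treats a whole period at once, and the period can be exponential in $\langle x\rangle$.
- Arndt, Moseley and Pruhs [AMP] achieved discrepancy **33** in polynomial time. To my knowledge, this is the best previous polynomial-time bound for general matroids.

### New results

Let $n\ge2$, and let $1/\varepsilon$ be a positive integer.

**Theorem 1.** There is a deterministic algorithm for matroid cups with discrepancy at most $3/2+\varepsilon$ and delay $(n/\varepsilon)^{O(\varepsilon^{-3})}\operatorname{poly}(\langle x\rangle)$.

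**Theorem 2.** There is a deterministic algorithm for matroid cups with discrepancy at most $1+\varepsilon$ and delay $n^{O(\varepsilon^{-2}\log(n/\varepsilon))}\operatorname{poly}(\langle x\rangle)$.

Both algorithms use space $\operatorname{poly}(n,\langle x\rangle,1/\varepsilon)$. Whether discrepancy 1, or $1+\varepsilon$, is achievable in polynomial time remains open.

### Method

By time $t$, an algorithm with polynomial delay has had $t\cdot\operatorname{poly}$ computation steps. It can therefore look ahead by a polynomial factor.

We place checkpoints at geometrically spaced times. The interval between two checkpoints is compressed to a matroid intersection instance of size $O(n)$. In each round we move a fractional schedule slightly toward an integral one and extend it to the next checkpoint. After $O_\varepsilon(\log n)$ rounds, the counts at a checkpoint are almost integral and can be fixed. This reduces the problem to choosing suitable fractional counts at the checkpoints, which we do explicitly.

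Rounding a schedule by matroid intersection is due to [MMNS]. The use of a heavy base and an acyclic subgraph of its exchange graph comes from [AMP]. The cycle moves in Section 4 are standard; compare [CCPV, GT]. Measuring progress by the variance of small random moves is familiar from constructive discrepancy theory [LM].

## 2. Preliminaries

**Reduction to bases.** We may assume that $M$ has rank $k\ge1$. Add $k$ coloops, truncate to rank $k$, and give each new element rate $1-x(U)/k$. The extended rate vector lies in the base polytope: write $x$ as a convex combination of independent sets, and complete each set to size $k$ with uniformly random new elements. Deleting the new elements from a base leaves an independent set of $M$.

This at most doubles $n$. From now on, $x$ lies in the base polytope
$$P=\{q\in\mathbb R^U:\ q(S)\le r(S)\text{ for all }S\subseteq U,\ \ q(U)=r(U)\},$$
where $r$ is the rank function.

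**Standard tools.** We use the following facts; see [Sch, Chapters 39–41] and [GLS].

- For bases $B,B'$ there is a bijection $\pi:B\setminus B'\to B'\setminus B$ such that every $B-b+\pi(b)$ is a base.
- For rational $q$, one can minimize $r(S)-q(S)$ in polynomial time over the sets $S$ containing one given element and avoiding another.
- The intersection of two matroid independence polytopes is integral. In polynomial time one can optimize over it, and can write any rational point in it as a convex combination of affinely independent vertices.

A *rounding* of a number is its floor or its ceiling. Vectors are rounded coordinatewise.

**Lemma 3.** In polynomial time one can find a base $B$, a forest $(U,E)$ whose edges join $B$ to $U\setminus B$, and positive rationals $(f_e)_{e\in E}$ with the following properties. Let $A$ be the matrix whose column for the edge $bu$, with $b\in B$, is $\mathbf 1_u-\mathbf 1_b$.

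(a) $x=\mathbf 1_B+Af$.

(b) If $L>0$, $h\in\mathbb R^E_{\ge0}$ and $\|h-Lf\|_1\le L/n$, then $\mathbf 1_B+Ah/L\in P$.

*Proof.* Write $x$ as a convex combination of at most $n$ bases, and let $B$ have coefficient at least $1/n$. The exchange bijections can be found by bipartite matching. They express $x-\mathbf 1_B$ as a nonnegative combination of vectors $\mathbf 1_u-\mathbf 1_b$ for which $B-b+u$ is a base. While the support contains a cycle, alternately add and subtract along it until a coefficient vanishes. This gives (a).

For (b), put $q=\mathbf 1_B+Ah/L$. Clearly $q(U)=r(U)$. Fix $S\subseteq U$. If $|B\cap S|=r(S)$, then every column of $A$ has nonpositive sum on $S$, so $q(S)\le r(S)$. Otherwise $x(S)\le r(S)-1/n$, and
$$q(S)\le x(S)+\|h-Lf\|_1/L\le r(S).\qquad\square$$

If $E$ is empty, we output $B$ forever. So assume $E\neq\emptyset$.

## 3. Guides

For $w\in\mathbb R^E$, the *load* at $v$ is $w[v]=\sum_{e\ni v}w_e$. Put
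$$d_v=f[v],\qquad Y(t,w)=t\mathbf 1_B+Aw .$$
Thus $Y(t,w)_v$ equals $w[v]$ for $v\notin B$ and $t-w[v]$ for $v\in B$. Also $Y(t,tf)=tx$.

Call $w$ *$\rho$-legal at time $t$* if
$$\lfloor td_v-\rho\rfloor\le w[v]\le\lceil td_v+\rho\rceil\qquad\text{for all }v.$$
These bounds are integers. Hence, if $w$ is $\rho$-legal at an integer time $t$, every rounding $z$ of $Y(t,w)$ satisfies
$$\|z-tx\|_\infty<1+\rho. \tag{1}$$

Fix a rational $0<\nu\le1/2$. A *nudge* of $w$ is a vector $(1-\nu)w+\nu\hat w$, where $\hat w$ is a rounding of $w$ and each load $\hat w[v]$ is a rounding of $w[v]$. A nudge changes each entry and each load by at most $\nu$, and keeps it between its original floor and ceiling.

**Definition.** A *$(\rho,\nu)$-guide* consists of integer checkpoints $0=\tau_0<\dots<\tau_m$ and vectors $w^0,\dots,w^m\in\mathbb Q^E_{\ge0}$ satisfying the following conditions.

- **(G1)** $w^0=0$, and $w^m=\tau_mf$ is integral. Moreover, $\|w^j-\tau_jf\|_\infty\le2$ and $\tau_{j+1}-\tau_j\ge5n^2$ for all $j<m$.
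- **(G2)** For $j<m$, every nudge $\tilde w$ of $w^j$ satisfies $\tilde w\le w^{j+1}$.
- **(G3)** For every such nudge, the linear interpolation from $\tilde w$ at time $\tau_j$ to $w^{j+1}$ at time $\tau_{j+1}$ is $\rho$-legal throughout.

**Theorem 4.** Suppose a $(\rho,\nu)$-guide is given. Let $J$ be the least integer with $(1+\nu^2/2)^{J-1}\ge8n/\nu^2$, and let
$$\Gamma=\max_{1\le i\le m}\frac{\tau_{\min(i+J,m)}}{\tau_{i-1}+1}.$$
Then a schedule of discrepancy at most $1+\rho$ can be generated deterministically with delay $\Gamma\cdot\operatorname{poly}$ and space $\operatorname{poly}$. Here $\operatorname{poly}$ is a polynomial in $n$, $J$, and the encoding lengths of $x$, $\nu$ and the guide.

Note that $J=O(\nu^{-2}\log(n/\nu))$. Sections 4 and 5 prove Theorem 4. Section 6 constructs the guides.

## 4. Compressing a long time interval

### Networks

A *cell* is an integer translate of a matroid base polytope. Each coordinate of a cell is confined to a unit interval with integer endpoints. A *box cell* is a nonempty set
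$$\Big\{q:\ l\le q\le l',\ \ \sum_a q_a=\kappa\Big\},$$
where $l,l',\kappa$ are integral and $l'-l$ is a 0/1 vector. It is a cell, since it translates the base polytope of a uniform matroid with added loops. Every cell below comes from a minor of $M$ or is a box cell, so it has a short description and an independence oracle.

A *network* is a family of cells on disjoint sets of coordinates, together with disjoint pairs of coordinates called *links*. Unlinked coordinates are *terminals*. A *solution* is a point $q$ of the product of the cells such that $q_a+q_{a'}=0$ for every link $\{a,a'\}$.

**Lemma 5.** Every rational solution $q$ can be written in polynomial time as a convex combination of integer solutions, each of which is a rounding of $q$. An integer solution with prescribed terminal values can be found in polynomial time if one exists.

*Proof.* After translation, the product of the cells is the base polytope of a direct sum of matroids. Each link prescribes a sum in $\{0,1,2\}$ on a pair of coordinates. The solution set is therefore a face of the intersection of two matroid independence polytopes, the second coming from a partition matroid. Prescribing integer terminal values selects a smaller face, possibly empty. Both claims follow from the tools in Section 2. $\square$

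**Lemma 6.** Suppose a network has $k$ terminals and a given solution $q$ with entries in $\frac1D\mathbb Z$. In polynomial time one can construct a network with the same terminals and at most $3k$ coordinates, such that:

1. it comes with a solution that has entries in $\frac1D\mathbb Z$ and agrees with $q$ on the terminals;
2. each of its integer solutions agrees on the terminals with some integer solution of the original network.

*Proof.* When discussing the rank function $r$ of one cell, we undo that cell's translation. We use three operations.

*Splitting.* Suppose a nonempty proper subset $S$ of a cell's coordinates is tight, meaning $q(S)=r(S)$. Replace the cell by the two cells obtained by restricting to $S$ and by contracting $S$. Their product is a face of the old cell containing $q$. We split whenever possible.

When no split is possible, all coordinates in cells of size at least two are fractional. Indeed, $q_a=1$ makes $\{a\}$ tight, and $q_a=0$ makes its complement tight. A cell of size one is a single integer point.

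*Cancelling cycles.* Consider the multigraph whose vertices are the cells and whose edges are the links. Suppose it has a cycle, possibly a loop or two parallel edges. Orient the cycle. On each of its links, add $\theta$ to the coordinate at the tail and subtract $\theta$ from the coordinate at the head.

Each cell on the cycle has one increased coordinate $a$ and one decreased coordinate $b$. It remains feasible precisely up to
$$\theta=\min\{r(S)-q(S):a\in S,\ b\notin S\},$$
which is a positive multiple of $1/D$. Take the least of these bounds over the cycle. The terminal values do not change, and some cell can now be split. The number of cells increases each time, so after polynomially many steps the multigraph is a forest.

*Removing small cells.* A linked cell of size one is linked to an integer coordinate, and hence to another cell of size one. Delete both.

Next, suppose a cell has exactly two coordinates $a,b$, and $a$ is linked to $a'$. The cell requires that $q_a+q_b=\kappa$ for an integer $\kappa$, and that $q_a$ lie between the floor and ceiling of its current value. That value is fractional, so the cell containing $a'$ already enforces these bounds through the link. Delete the two-coordinate cell, and replace $a'$ by $b$ using the translation $q_b=q_{a'}+\kappa$. The multigraph remains a forest.

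When these removals are exhausted, every non-isolated cell has at least three coordinates. A tree with $c\ge2$ cells and $k'$ terminals has $2(c-1)+k'\ge3c$ coordinates. Thus $c\le k'-2$, and the tree has at most $3k'$ coordinates. An isolated cell consists only of terminals. This proves the size bound, and every operation preserves properties 1 and 2. $\square$

### Summaries

We now use networks with $2n$ terminals. We write their terminal values as $(-y,y')$ with $y,y'\in\mathbb R^U$, and call $y$ and $y'$ the *left and right ends*. To *glue* two such networks, link the right terminals of the first to the corresponding left terminals of the second.

**Lemma 7.** Let $\ell_t=\ell_0+tp$ for $0\le t\le L$, where $\ell_0$ and $p\in P$ are rational. Here $\operatorname{poly}$ denotes a polynomial in $n$, $\log L$ and the encoding lengths of $\ell_0,p$.

(a) In time $L\cdot\operatorname{poly}$ and space $\operatorname{poly}$, one can compute a network $\Sigma$ with at most $6n$ coordinates, together with a solution whose ends are $\ell_0,\ell_L$. We call $\Sigma$ the *summary*.

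(b) Suppose $Z,Z'$ are the ends of an integer solution of $\Sigma$. After $L\cdot\operatorname{poly}$ preprocessing, one can output bases $S_1,\dots,S_L$ with delay $\operatorname{poly}$, such that $z_t=Z+\sum_{s\le t}\mathbf 1_{S_s}$ is a rounding of $\ell_t$ for every $t$, and $z_L=Z'$. The space used is $\operatorname{poly}$.

*Proof.* The network for a single step $t$ has one copy of $P$, with coordinates $\beta_u$. For each $u$, it also has a box cell with three coordinates
$$(-\beta_u,\ -y_u,\ y'_u)$$
of sum zero. The bounds are
$$0\le\beta_u\le1,\qquad\lfloor\ell_{t-1}\rfloor\le y\le\lceil\ell_{t-1}\rceil,\qquad\lfloor\ell_t\rfloor\le y'\le\lceil\ell_t\rceil .$$
Link the coordinates $\beta_u$ and $-\beta_u$. Then $(\beta,y,y')=(p,\ell_{t-1},\ell_t)$ is a solution. In an integer solution, $y$ and $y'$ are roundings of $\ell_{t-1}$ and $\ell_t$, and $y'-y$ is the indicator vector of a base.

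A *block of level $k$* is a nonempty interval $(i2^k,(i+1)2^k]\cap(0,L]$. The blocks form a binary tree. The summary of a level-zero block is its single-step network. For a block with two children, glue their summaries and solutions and apply Lemma 6. A block with one child inherits that child's summary.

The common denominator never grows. Depth-first evaluation computes a level-$k$ summary in time $2^k\operatorname{poly}$ and space $\operatorname{poly}$. This proves (a). The computation is deterministic, so any summary can be recomputed later.

For (b), traverse the blocks in time order, working down from the root. On entering a block, we know the ends of an integer solution of its summary. If it has two children, Lemma 6 shows that these ends extend to an integer solution of the glued children. Lemma 5 finds that solution, which supplies the ends for both children. At level zero we output a base.

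It remains to have the children's summaries ready in time. For the first block of each level, compute them during preprocessing. While outputting a level-$k$ block, compute them in the background for the next level-$k$ block. A block that has a successor lasts $2^k$ steps, so this costs $\operatorname{poly}$ per output. There are $O(1+\log L)$ levels, each using polynomial space. $\square$

## 5. Proof of Theorem 4

Extend the guide by setting $(\tau_j,w^j)=(0,0)$ for $j<0$ and $(\tau_j,w^j)=(\tau_m,w^m)$ for $j>m$. Put $Y^j=Y(\tau_j,w^j)$.

We construct a summary $\Sigma_j$ for each interval $(\tau_{j-1},\tau_j]$. If the interval is empty, then $Y^j$ is integral, and $\Sigma_j$ consists of $2n$ one-coordinate cells fixing both ends to $Y^j$.

At *stage $j$* we hold the glued network $\Sigma_{j-J+1},\dots,\Sigma_j$ and a solution of it. Denote the successive ends in this solution by
$$y^j_{j-J},\ \dots,\ y^j_j .$$
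We maintain $y^j_j=Y^j$. At stage 0, all these vectors are zero.

Let $\{\cdot\}$ denote fractional part, and put
$$V(y)=\sum_u\{y_u\}(1-\{y_u\}),\qquad\gamma=1+\nu^2/2,\qquad\Phi_j=\sum_{i=j-J}^{j}\gamma^{j-i}V(y^j_i).$$

### From stage $j$ to stage $j+1$

**Step 1: constrain the right end.** Temporarily attach a network expressing $y=Y(\tau_j,\omega)$, where $y$ is the right end. For each $v$ it has a box cell with coordinates $-y_v$ and $A_{ve}\omega_e$ for $e\ni v$, whose sum is $-\tau_j\mathbf 1_B(v)$. Each coordinate is bounded by the floor and ceiling of its value at $(y,\omega)=(Y^j,w^j)$.

Link the two copies of $\omega_e$, which have opposite signs. Link $-y_v$ to the corresponding right terminal of $\Sigma_j$. Our solution extends to this network by taking $\omega=w^j$. Call the extended solution $q$.

**Step 2: move toward an integer solution.** By Lemma 5, write $q$ as the mean of a random integer solution $z$ with polynomial support. Let $z_i$ denote its ends.

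If $X$ is a Bernoulli variable with mean $p$, and $p'=(1-\nu)p+\nu X$, then
$$\mathbb E[p'(1-p')]=(1-\nu^2)\,p(1-p).$$
We can therefore choose $z$ from the support so that
$$\sum_{i=j-J}^j\gamma^{j-i}V\big((1-\nu)y^j_i+\nu z_i\big)\le(1-\nu^2)\Phi_j. \tag{2}$$
Replace $q$ by $(1-\nu)q+\nu z$, and remove the attached network. By the bounds in Step 1, the new right end is $Y(\tau_j,\tilde w)$ for a nudge $\tilde w$ of $w^j$.

**Step 3: extend.** Suppose $j<m$. Put $L=\tau_{j+1}-\tau_j$ and $h=w^{j+1}-\tilde w$. By (G2), $h\ge0$. By (G1),
$$\|h-Lf\|_1\le(2+2+\nu)n\le L/n .$$
By Lemma 3, the linear path from $Y(\tau_j,\tilde w)$ to $Y^{j+1}$ in $L$ steps has its increment in $P$. Let $\Sigma_{j+1}$ be its summary from Lemma 7.

If $j\ge m$, then $\tilde w=w^m$, and we use the trivial summary. In either case, glue on $\Sigma_{j+1}$ with its solution and drop the oldest summary. This completes stage $j+1$.

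### Fixing the counts at the checkpoints

By (2) and the bound $V\le n/4$,
$$\Phi_{j+1}\le\gamma(1-\nu^2)\Phi_j+n/4\le(1-\nu^2/2)\Phi_j+n/4 .$$
Since $\Phi_0=0$, induction gives $\Phi_j\le n/(2\nu^2)$.

By the choice of $J$, the two oldest ends $y^j_{j-J}$ and $y^j_{j-J+1}$ both have $V\le1/16$. Since $\min(p,1-p)\le2p(1-p)$ on $[0,1]$, each is within $\ell_1$-distance $1/8$ of an integer vector.

For $0\le i\le m$, let $Z_i$ be the integer vector nearest to $y_i^{i+J-1}$. Step 2 never moves an integer coordinate, so $Z_0=0$ and $Z_m=\tau_mx$.

**Claim.** For $1\le i\le m$, the summary $\Sigma_i$ has an integer solution with ends $Z_{i-1},Z_i$.

*Proof.* Put $j=i+J-1$. At stage $j$, the summary $\Sigma_i$ has a solution with ends $y^j_{i-1},y^j_i$. Each end is within $\ell_1$-distance $1/8$ of its nearest integer vector. For the right end, that vector is $Z_i$.

For the left end, $y^{j-1}_{i-1}$ is within $1/8$ of $Z_{i-1}$, and one update moves each coordinate by at most $\nu\le1/2$. Since $1/8+1/2+1/8<1$, the nearest integer vector is still $Z_{i-1}$.

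Decompose this solution by Lemma 5. A terminal differs from its nearest integer with probability equal to its distance from that integer. By a union bound, the ends are $Z_{i-1},Z_i$ with probability at least $3/4$. $\square$

Apply Lemma 7(b) to each $\Sigma_i$ with these ends, and concatenate the outputs. By (G3) and (1), the discrepancy is below $1+\rho$ up to time $\tau_m$. At that time the counts equal $\tau_mx$ exactly. We then restart the algorithm, which repeats the schedule with the same bound.

### Delay and space

The path defining a summary depends only on the guide and one nudge. Each summary takes part in at most $J$ updates. Hence all numbers have polynomial length.

To start outputting the $i$th interval, we need the computation through stage $i+J-1$ and the preprocessing of Lemma 7(b). Including all earlier intervals, this takes time $\tau_{\min(i+J,m)}\cdot\operatorname{poly}$.

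Run this computation in the background for $\Gamma\cdot\operatorname{poly}$ steps before each output. By the definition of $\Gamma$, the $i$th interval is ready before output number $\tau_{i-1}+1$. We store polynomially much data for each of the $m$ intervals. This proves Theorem 4. $\square$

## 6. Two guides

Let $N$ be the least common denominator of the $f_e$. Both constructions generate increasing checkpoints $\tau_1,\tau_2,\dots$ and end in the same way.

Stop at the first checkpoint that is at least $2N$, and call it $\tau_{m-1}$. Let $\tau_m$ be the least multiple of $N$ that is at least $2\tau_{m-1}$. Put $w^0=0$ and $w^m=\tau_mf$. Then
$$2\tau_{m-1}\le\tau_m\le3\tau_{m-1},\qquad\tau_{m-1}f_e\ge2\quad\text{for all }e. \tag{3}$$
Both guides will have size $\operatorname{poly}(n,\langle x\rangle,1/\varepsilon)$ and be computable in that time.

### 6.1 Proof of Theorem 2

Let $\Delta\le n-1$ be the maximum degree of the forest. Put $\nu=\varepsilon/2$, $\tau_1=5n^2$ and $\tau_{j+1}=(\Delta+1)\tau_j$. For $1\le j<m$, set
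$$w^j_e=\begin{cases}\tau_jf_e&\text{if }\tau_jf_e\ge\nu/\Delta,\\0&\text{otherwise.}\end{cases}$$

Condition (G1) is immediate.

For (G2), a nudge leaves zero entries unchanged and raises the others by at most $\nu$. A nonzero entry grows by $\Delta w^j_e\ge\nu$ at the next checkpoint, or by at least 2 in the last interval.

For (G3), every load of $w^j$ is within $\nu$ of $\tau_jd_v$. Every load of a nudge is therefore within $2\nu=\varepsilon$, and linear interpolation preserves this bound.

So this is an $(\varepsilon,\nu)$-guide, with
$$\Gamma\le15n^2(\Delta+1)^{J+1}=n^{O(\varepsilon^{-2}\log(n/\varepsilon))}.$$
Theorem 4 now gives Theorem 2. $\square$

The ratio between checkpoints is large here because many small entries can meet at one vertex. For Theorem 1, we arrange that all but two such entries are exactly 0 or 1, so that nudges cannot move them.

### 6.2 One star

The following rule is a fluid version of earliest-deadline-first scheduling, applied to the first unit on each edge.

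**Lemma 8.** Let $f_1\ge\dots\ge f_k>0$ have sum $F$. For $s\ge0$, define
$$R_i(s)=sF-\sum_{h<i}\max(1,sf_h),\qquad g_i(s)=\min\big\{\max(1,sf_i),\ \max(0,R_i(s))\big\}.$$

(a) Each $g_i$ is nonnegative, nondecreasing and $F$-Lipschitz, and $\sum_ig_i(s)=sF$. At most one $g_i(s)$ lies in $(0,1)$.

(b) If $sf_i\ge1$, then $g_i(s)=sf_i$. Otherwise $g_i(s)\le1$.

(c) All values of $g_i(s)-sf_i$ lie in an efficiently computable interval that contains 0 and has length at most $1-f_i/F$.

(d) For $\kappa\ge1$, we have $g_i(\kappa s)\ge\min\{\kappa g_i(s),\lceil g_i(s)\rceil\}$.

*Proof.* The formula pours an amount $sF$ into bins of capacities $\max(1,sf_i)$, in order. The total capacity is at least $sF$, and at most one bin is partly full. If $sf_i\ge1$, the first $i$ capacities sum to at most $sF$, so bin $i$ is full. The function $R_i$ is continuous and piecewise linear, with slopes in $[f_i,F]$. These facts give (a) and (b).

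For (c), note that $R_i(0)\le0$ and $R_i(1/f_i)\ge1$. Let $0\le s_0<s_1\le1/f_i$ satisfy $R_i(s_0)=0$ and $R_i(s_1)=1$. The error $g_i(s)-sf_i$ decreases from 0 to $-s_0f_i$ on $[0,s_0]$. It is nondecreasing on $[s_0,s_1]$, reaching $1-s_1f_i$. It then decreases to 0 and stays there. Its range has length $1-(s_1-s_0)f_i$, and $s_1-s_0\ge1/F$.

Part (d) is trivial if $g_i(s)=0$, and follows from (b) if $g_i(s)>1$. If $0<g_i(s)\le1$, then $R_i(\kappa s)\ge\kappa R_i(s)\ge\kappa g_i(s)$. Hence $g_i(\kappa s)\ge\min\{1,\kappa g_i(s)\}$. $\square$

### 6.3 The whole forest

**Lemma 9.** There are functions $W_e:[0,\infty)\to[0,\infty)$, computable in polynomial time at rational arguments, with these properties.

1. $|W_e(t)-tf_e|\le1$. The bound improves to $1/2$ when $tf_e\ge1$.
2. $W(t)[v]\le\max\{1,\ td_v+1/2\}$.
3. $W(t)[v]\ge td_v-1/2$ whenever $td_v\ge3/2$.
4. At each vertex, at most two incident edges have $W_e(t)\in(0,1)$.
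5. If $\eta>0$ and $t'\ge(1+2\eta)t$, then $W_e(t')\ge\min\{(1+\eta)W_e(t),\lceil W_e(t)\rceil\}$.

*Proof.* Root each tree. Let $F_v$ be the total rate of the edges from $v$ to its children, and apply Lemma 8 to those edges to obtain functions $g_e$.

Working from the roots down, we choose shifts $c_v\in[-1/2,1/2]$, with $c_v=0$ at each root. Given $c_v$, put
$$\sigma_v(t)=\operatorname{sign}(c_v)\min\{tF_v,|c_v|\}.$$
For each edge $e=vu$ from $v$ to a child $u$, define
$$\lambda_v(t)=t+\sigma_v(t)/F_v\ge0,\qquad W_e(t)=g_e(\lambda_v(t)).$$
The error on this edge is
$$\xi_e(t):=W_e(t)-tf_e=\big(g_e(\lambda_v(t))-\lambda_v(t)f_e\big)+\frac{f_e}{F_v}\sigma_v(t). \tag{4}$$
Let $I_e$ be the sum of the interval from Lemma 8(c) and the interval between 0 and $c_vf_e/F_v$. It contains 0 and every value of $\xi_e$, and its length is at most 1. Let $c_u$ be minus its midpoint. Then $|c_u|\le1/2$ and
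$$|\xi_e(t)+c_u|\le1/2\qquad\text{for all }t. \tag{5}$$
Each $c_u$ is an affine function of $c_v$ with coefficients of polynomial length. Hence all shifts have polynomial length.

*Property 1.* The first bound holds because $I_e\subseteq[-1,1]$. If $tf_e\ge1$, then $g_e(t)=tf_e$. The Lipschitz bound gives $|\xi_e(t)|\le F_v|\lambda_v(t)-t|\le1/2$.

*Properties 2 and 3.* The child edges of any vertex $u$ carry a total of $tF_u+\sigma_u(t)$. A root therefore has load exactly $td_u$. A vertex $u$ with parent edge $e$ has
$$W(t)[u]-td_u=\xi_e(t)+\sigma_u(t).$$

Suppose this exceeds $1/2$. By (5), $\sigma_u(t)>c_u$, so $c_u<0$ and $\sigma_u(t)=-tF_u$. Thus the child edges carry nothing, the load is $W_e(t)$, and $\xi_e(t)>1/2$. If $W_e(t)>1$, then Lemma 8(b) and (4) would give $\xi_e(t)\le1/2$. So the load is at most 1, which proves property 2.

Suppose instead that the difference is below $-1/2$. By (5), $\sigma_u(t)<c_u$, so $c_u>0$ and $\sigma_u(t)=tF_u\in[0,1/2)$. Thus $\xi_e(t)<-1/2$, and property 1 gives $tf_e<1$. Hence $td_u=tf_e+tF_u<3/2$, which proves property 3.

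*Property 4.* Only the parent edge and one child edge can have a value in $(0,1)$.

*Property 5.* By Lemma 8(a,d), it suffices to show $\lambda_v(t')\ge(1+\eta)\lambda_v(t)$. If $c_v\le0$, this follows from $\lambda_v(t)=\max\{0,t-|c_v|/F_v\}$. If $c_v>0$, then $\lambda_v(t)\le2t$, and
$$\lambda_v(t')-\lambda_v(t)\ge t'-t\ge2\eta t\ge\eta\lambda_v(t).\qquad\square$$

### 6.4 Proof of Theorem 1

Put
$$\delta=\varepsilon/3,\qquad\nu=\delta^2/4,\qquad\rho=1/2+3\delta.$$
Take $\tau_1=\lceil10n^2/\delta\rceil$ and $\tau_{j+1}=\lfloor(1+\delta)\tau_j\rfloor$, ending as in (3). For $1\le j\le m-2$,
$$(1+\delta/2)\tau_j\le\tau_{j+1}\le(1+\delta)\tau_j .$$
For $1\le j<m$, obtain $w^j$ from $W(\tau_j)$ by replacing every entry below $\delta$ with 0. We check that this is a $(\rho,\nu)$-guide.

**(G1).** Every gap between checkpoints is at least $\delta\tau_1/2\ge5n^2$. By Lemma 9(1), $\|w^j-\tau_jf\|_\infty\le1+\delta\le2$.

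**(G2).** Zero entries are unchanged by a nudge, which also settles $j=0$. A nonzero entry $w^j_e$ is nudged to at most $\min\{w^j_e+\nu,\lceil w^j_e\rceil\}$.

For $1\le j\le m-2$, such an entry is at least $\delta$. Lemma 9(5) with $\eta=\delta/4$ gives
$$W_e(\tau_{j+1})\ge\min\{w^j_e+\nu,\lceil w^j_e\rceil\}\ge\delta.$$
So $w^{j+1}_e=W_e(\tau_{j+1})$ is large enough.

For $j=m-1$, Lemma 9(1) and (3) bound the nudged entry by $\tau_jf_e+1/2+\nu\le2\tau_jf_e\le w^m_e$.

**(G3).** Fix an interval $[\tau,\tau']=[\tau_j,\tau_{j+1}]$, a nudge of $w^j$, and a vertex $v$. Isolated vertices have load zero, so assume $d=d_v>0$. Let $p(t)\ge0$ be the linearly interpolated load at $v$.

By Lemma 9(4), deleting the small entries lowers a load by at most $2\delta$. A nudge changes it by at most $\nu\le\delta$, and keeps a load of at most 1 at most 1. So Lemma 9(2,3) give, at both endpoints $t\in\{\tau,\tau'\}$,
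$$p(t)\le\max\{1,\ td+1/2+\nu\},\qquad\text{and}\qquad p(t)\ge td-\rho\ \text{ if }td\ge3/2. \tag{6}$$
At times $0$ and $\tau_m$ these bounds hold because $p(t)=td$.

In the last interval, $\tau d\ge2$ by (3). Then (6) gives $|p(t)-td|\le\rho$ at both endpoints, and hence throughout. Now consider any other interval.

*Upper bound.* If $p(t)\le td+\rho$ at both endpoints, this holds throughout. Otherwise, by (6), some endpoint satisfies $td+\rho<p(t)\le1$. We claim that both endpoint loads are then at most 1.

For $j=0$ this is clear, since $p(0)=0$. For $j\ge1$, we have $\tau d<1-\rho=1/2-3\delta$, and so
$$\tau'd+1/2+\nu\le(1+\delta)(1/2-3\delta)+1/2+\nu\le1 .$$
The claim follows from (6). Thus $p(t)\le1\le\lceil td+\rho\rceil$ throughout the interval.

*Lower bound.* If $p(t)\ge td-\rho$ at both endpoints, this holds throughout. Otherwise, by (6), the endpoint where it fails has $td<3/2$. For $j=0$ that endpoint must be $\tau'$. For $j\ge1$ we have $\tau'\le(1+\delta)\tau$. In both cases,
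$$\tau'd<\tfrac32(1+\delta)<1+\rho .$$
Thus $\lfloor td-\rho\rfloor\le0\le p(t)$ throughout the interval.

We have constructed a $(1/2+\varepsilon,\nu)$-guide. Since $J=O(\delta^{-4}\log(n/\delta))$,
$$\Gamma\le3\tau_1(1+\delta)^{J+1}\le3\tau_1e^{\delta(J+1)}=(n/\varepsilon)^{O(\varepsilon^{-3})}.$$
Theorem 4 now gives Theorem 1. $\square$
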